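\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remk}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\WW}{\mathcal W}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title{Tree modules and non-Schurian roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringel conjectured that every positive root of an acyclic quiver is the dimension vector of an indecomposable tree module.
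By theorems of Ringel and Weist, this holds if the root has an indecomposable representation with one-dimensional endomorphism algebra.
We prove it whenever the root has an indecomposable representation with two-dimensional endomorphism algebra.
There is no restriction on the quiver, on the Tits form of the root, or on the characteristic of the algebraically closed ground field.
As an application, the conjecture holds whenever the indecomposable representations have codimension at most one in the representation space.
We do not prove the conjecture in full.
\end{abstract}
\maketitle

\section{Introduction}
Kac's theorem identifies the dimension vectors of the indecomposable representations of a quiver with the positive roots \cite{K1,K3}.
It does not say what these representations look like.
The simplest possible description is by a tree module, that is, by a basis whose coefficient quiver is a tree.
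An indecomposable representation cannot have fewer nonzero matrix entries than this, and all of them can be taken to be $1$.
Ringel proposed that such a description is available for every root.

\begin{conj}\label{conj}\cite[Problem 9]{R3}
Every positive root of a finite acyclic quiver is the dimension vector of an indecomposable tree module.
\end{conj}

For a positive root $\alpha$, we put
\[
e(\alpha):=\min\{\dim\End(X)\mid X\text{ is indecomposable and }\dimv X=\alpha\}.
\]
The roots with $e(\alpha)=1$ are the Schur roots.
For them the answer is known, by Ringel in the real case and by Weist in the imaginary case.

\begin{theorem}\label{RW}\cite{R2,W2}
Conjecture \ref{conj} holds for every root $\alpha$ with $e(\alpha)=1$.
\end{theorem}

Many non-Schurian roots have also been treated, by gluing smaller tree modules and by Ringel's reflection functors; see \cite{Wi,W2,W3} and the related papers \cite{FW,KW}.
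These constructions require tree modules between which certain homomorphisms vanish.
The vanishing is usually easy to check for general representations.
But there are only finitely many tree modules of a given dimension vector, so it need not pass to them.

The purpose of this paper is to overcome this difficulty for all roots with $e(\alpha)=2$.
Apart from multiples of isotropic Schur roots, we proceed as follows.
\begin{itemize}
\item[1.] Write $\alpha=\dimv E+\gamma$, where $E$ is exceptional and $\gamma$ is a Schur root.
\item[2.] Find an indecomposable tree module $V$ of dimension vector $\gamma$ with $\Hom(V,E)=0$ which lies on the hypersurface $\Hom(E,V)\neq0$.
\item[3.] Join $E$ to $V$ by one arrow.
\end{itemize}

\begin{theorem}\label{intro}$($Theorem \ref{main}$)$
Conjecture \ref{conj} holds for every root $\alpha$ with $e(\alpha)\le2$.
\end{theorem}

Two comments are in order.
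First, the roots with $e(\alpha)=2$ include imaginary roots whose indecomposables depend on arbitrarily many parameters (Example \ref{ex2}).
To our knowledge, the conjecture was not previously known for this class as a whole.
Secondly, the theorem is only a partial solution.
We prove nothing for $e(\alpha)\ge3$, and Remark \ref{limit} explains where the method stops.
Nor do we address Ringel's further expectation that an imaginary root has more than one tree module.

The main work is Step 2 (Theorem \ref{hyper}).
We combine the matrix reduction of Belitskii \cite{B,Se} with the projectivity of King's moduli spaces \cite{Ki}, and we use Schofield's canonical weight \cite{S} on a hypersurface rather than on the whole representation space.

Finally, we apply the theorem to roots whose indecomposables fill a hypersurface (Corollary \ref{app1}) and to Ringel's reflection functor (Corollary \ref{app2}).

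\subsection*{Notation and convention}
Throughout, $K$ is an algebraically closed field and $Q$ is a finite quiver without oriented cycles.
A module is a finite dimensional representation of $Q$.
For a dimension vector $d$, we put $|d|=\sum_i d_i$, and we denote by $R(d)$ the space of representations, on which $G(d)=\prod_i\mathrm{GL}_{d_i}$ acts.
The Euler form is
\[
\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N).
\]
It depends only on dimension vectors, and we put $q(d)=\langle d,d\rangle$ and $(c,d)=\langle c,d\rangle+\langle d,c\rangle$.
A \emph{brick} is a module with endomorphism algebra $K$.
A brick without self-extensions is \emph{exceptional}.
Since $\Ext^2$ vanishes, $\Ext^1(M,N)\to\Ext^1(U,N)$ is surjective for every submodule $U\subset M$.
We use this and its dual freely.

\section{Background}
We collect here the definitions and the known results used later.

\subsection{Tree modules}
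Choose a basis of $M_i$ for each vertex $i$.
The \emph{coefficient quiver} of $M$ has the basis vectors as vertices, and one arrow for each nonzero matrix entry.
We call $M$ a \emph{tree module} (respectively, a \emph{forest module}) if this quiver is a tree (respectively, a forest) for some choice of bases.
An indecomposable forest module is a tree module.

The next two constructions are standard; compare \cite{R2,W2}.
Both use the fact that $\Ext^1(M,N)$ is a quotient of $\bigoplus_{a:i\to j}\Hom_K(M_i,N_j)$, and hence is spanned by classes of matrix units.

\begin{lemm}\label{glue}
Let $M$ and $N$ be indecomposable tree modules with $\Hom(N,M)=0$ and $\Ext^1(M,N)\neq0$.
Then there is an exact sequence $0\to N\to X\to M\to0$ in which $X$ is an indecomposable tree module.
\end{lemm}

\begin{proof}
Take the extension given by a matrix unit with nonzero class.
Its coefficient quiver consists of two trees joined by one arrow.
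An idempotent endomorphism of $X$ preserves $N$, and acts as $0$ or $1$ on each of $N$ and $M$.
The two values agree because the sequence does not split.
Hence the idempotent is $0$ or $1$.
\end{proof}

\begin{lemm}\label{jordan}
Let $Y$ be a brick and a tree module with $\Ext^1(Y,Y)\neq0$.
For each $n\ge1$, there is an indecomposable tree module $Y[n]$ filtered by $n$ copies of $Y$.
\end{lemm}

\begin{proof}
Join each copy of $Y$ to the preceding one by a fixed matrix unit with nonzero class.
This gives a tree module with a filtration $0=Y[0]\subset Y[1]\subset\cdots\subset Y[n]$ in which each $Y[i]/Y[i-2]$ is a non-split self-extension of $Y$.
A map $Y\to Y[i]$ with $i\ge2$ which does not land in $Y[i-1]$ would split this extension.
Thus $\dim\Hom(Y,Y[n])=1$.
Every nonzero summand of $Y[n]$ receives a nonzero map from $Y$, so $Y[n]$ is indecomposable.
\end{proof}

\subsection{General representations}
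We need the following facts, which hold in every characteristic.

\begin{itemize}
\item[(G1)] \cite{K1,K3} The dimension vectors of indecomposable modules are the positive roots. For each $s$, the indecomposables in $R(\alpha)$ with $\dim\End=s$ form a subset of dimension at most $\dim R(\alpha)+1-s$. This is the statement that they depend on at most $1-q(\alpha)$ parameters.

\item[(G2)] \cite{K2,CBS} A general point of $R(d)$ is a direct sum of bricks $V_i$, of fixed dimension vectors, with $\Ext^1(V_i,V_j)=0$ for $i\ne j$. Conversely, if $M,N\neq0$ and $\Ext^1(M,N)=0=\Ext^1(N,M)$, then a general module of dimension vector $\dimv M+\dimv N$ is decomposable.

\item[(G3)] \cite[Section 3]{S} For $c\le d$, the pairs $(V,U)$ consisting of $V\in R(d)$ and a submodule $U$ of dimension vector $c$ form a smooth irreducible variety $I_c(d)$, and
\[
\dim I_c(d)=\dim R(d)+\langle c,d-c\rangle.
\]
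The projection $I_c(d)\to R(d)$ is proper, and we denote its image by $R_c(d)$. The tangent space of the fibre at $(V,U)$ is $\Hom(U,V/U)$.

\item[(G4)] \cite{S,CB} We have $R_c(d)=R(d)$ if and only if $\Ext^1(M,N)=0$ for some modules $M$ and $N$ of dimension vectors $c$ and $d-c$.
\end{itemize}

\subsection{Stability}\label{stab}
Let $\vartheta$ be a rational linear form with $\vartheta(d)=0$.
A module $V\in R(d)$ is \emph{$\vartheta$-semistable} if $\vartheta(\dimv U)\le0$ for all submodules $U$.
These modules form an open subset $R^{ss}(d)$.
Since $Q$ is acyclic, $R^{ss}(d)$ has a projective quotient \cite{Ki}.
Semistable reduction (\cite[Lemma 5.3]{M}, \cite{Ses}) therefore gives the following.

\begin{itemize}
\item[(SR)] For each $K((t))$-point $x$ of $R^{ss}(d)$, there are a finite extension $L$ of $K((t))$, with valuation ring $\OO$, and an element $g\in G(d)(L)$ such that $gx$ is an $\OO$-point of $R^{ss}(d)$.
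\end{itemize}

We will use stability inside a perpendicular category.
Let $E$ be exceptional or zero, and put
\[
\WW:=\{V\mid \Hom(V,E)=0=\Ext^1(V,E)\}.
\]
This category is closed under kernels, cokernels and extensions.
Fix a dimension vector $\gamma\ne0$, and put $\theta_\gamma(c):=\langle\gamma,c\rangle-\langle c,\gamma\rangle$.
Choose a rational linear form $\theta$ sufficiently general and sufficiently close to $\theta_\gamma$.
Then the slope $\mu(c):=\theta(c)/|c|$ has the following properties for nonzero $c,d\le\gamma$.
\begin{itemize}
\item[(S1)] If $\mu(c)=\mu(d)$, then $c$ and $d$ are proportional.
\item[(S2)] If $\theta_\gamma(c)<0$, then $\mu(c)<\mu(\gamma)$.
\end{itemize}

We call a nonzero $V\in\WW$ \emph{$\mu$-semistable} if $\mu(U)\le\mu(V)$ for all proper nonzero submodules $U\in\WW$.
We call it \emph{$\mu$-stable} if all these inequalities are strict.
As usual, objects of $\WW$ have Harder--Narasimhan filtrations, $\mu$-semistable objects are filtered by $\mu$-stable objects of the same slope, and $\mu$-stable objects are bricks.

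\begin{lemm}\label{king}
Let $0\ne d\le\gamma$ satisfy $\langle d,E\rangle=0$.
For $N\gg0$, put
\[
\vartheta(c):=\theta(c)-\mu(d)|c|-N\langle c,E\rangle.
\]
Then a module of dimension vector $d$ is a $\mu$-semistable object of $\WW$ if and only if it is $\vartheta$-semistable.
\end{lemm}

\begin{proof}
Let $V\in\WW$ and $U\subset V$.
Then $\Ext^1(U,E)=0$, so $\langle U,E\rangle\ge0$, with equality exactly when $U\in\WW$.
Thus the two conditions agree on $\WW$ for large $N$.

Now let $V$ be $\vartheta$-semistable.
For large $N$, all submodules satisfy $\langle U,E\rangle\ge0$.
If $f:V\to E$ were nonzero, its image $I$ would have $\Ext^1(I,E)=0$ and hence $\langle I,E\rangle>0$.
This would give $\langle\ker f,E\rangle<0$.
Thus $\Hom(V,E)=0$, and $V\in\WW$.
\end{proof}

\section{Main theorem}
\subsection{Main result}

\begin{theorem}\label{main}
Let $X$ be an indecomposable module with $\dim\End(X)\le2$.
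Then there is an indecomposable tree module with the same dimension vector as $X$.
\end{theorem}

The module $X$ itself need not be a tree module, and the tree module we construct may have a larger endomorphism algebra.

\subsection{Examples}
In the examples, $Q$ is a subspace quiver, and we list the dimension at the sink first.

\begin{exam}
Let $\alpha=(5;3,3,1,1,1,1)$, so that $q(\alpha)=-3$.
In a space with basis $e_0,\dots,e_4$, take
\[
U_1=\langle e_0,\ e_1+e_2,\ e_1+e_4\rangle,\qquad U_2=\langle e_0,\ e_2+e_3,\ e_4\rangle,
\]
and the four lines spanned by $e_1$, $e_2$, $e_3$ and $e_0+e_1$.
The coefficient quiver is a tree with $15$ vertices.
An endomorphism preserves the four lines and $U_1\cap U_2=\langle e_0\rangle$.
It is therefore diagonal on $H=\langle e_0,\dots,e_3\rangle$, and one checks that it is scalar there.
After subtracting this scalar, it sends $e_4$ into $U_1\cap U_2$.
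Thus the endomorphism algebra is $K[t]/(t^2)$.
\end{exam}

\begin{exam}\label{ex2}
More generally, let $\alpha=(n;a,b,1^{n-1})$ with $a,b\ge2$ and $a+b=n+1$.
In every subspace configuration of this type, the first two subspaces share a line and the remaining $n-1$ lines lie in a hyperplane.
This gives an endomorphism of rank one at the sink, so $\alpha$ is not a Schur root.

Let $E$ be the exceptional module of dimension vector $(1;1,1,0^{n-1})$.
Let $B$ be a general module of dimension vector $(n-2;a-2,b-2,1^{n-1})$.
Then $B$ is a brick, $\Hom(E,B)=0=\Hom(B,E)$, and $\langle E,B\rangle=\langle B,E\rangle=-1$.
By the proof of Corollary \ref{app2}, we have $e(\alpha)=2$.
The number of parameters is
\[
1-q(\alpha)=n(n-1)+2-a^2-b^2+n,
\]
which is unbounded when $a=b$.
\end{exam}

\subsection{Proof of main theorem}
We use two results which will be proved in Section 4.
The first is essentially Theorem \ref{RW}.

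\begin{prop}\label{schur}
Let $\gamma=n\gamma_0$ be a Schur root, where $\gamma_0$ is indivisible.
Then there are a brick of dimension vector $\gamma_0$ which is a tree module, and an indecomposable tree module of dimension vector $\gamma$.
\end{prop}

\begin{theorem}\label{hyper}
Let $E$ be exceptional, and let $D\subset R(\gamma)$ be an irreducible closed subset of codimension one such that $\Hom(E,V)\ne0$ for all $V\in D$.
Assume that $D$ contains a brick belonging to $\WW$.
Then there is an indecomposable tree module $V'\in\WW$ of dimension vector $\gamma$ with $\Hom(E,V')\neq0$.
\end{theorem}

We also need two lemmas.

\begin{lemm}\label{cut}
Let $0\to U\to V\to U'\to0$ be a non-split exact sequence with $\dim\Ext^1(U',U)=1$.
Assume that every non-invertible endomorphism of $V$ vanishes on $U$ and has its image in $U$.
Then $U$ and $U'$ are bricks.
In particular, this holds if $V$ is a brick.
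\end{lemm}

\begin{proof}
Let $\xi$ be the class of the sequence, and let $\varphi\in\End(U)$.
Then $\varphi\xi=\lambda\xi$ for some $\lambda\in K$.
Hence $\varphi-\lambda$ extends to a map $V\to U$.
As an endomorphism of $V$ this map is not invertible, so it vanishes on $U$, and $\varphi=\lambda$.
The argument for $U'$ is dual.
\end{proof}

The following fact about root systems is well known.

\begin{lemm}\label{roots}
Let $\gamma_1,\gamma_2$ be positive imaginary roots such that $(\gamma_1,\gamma_2)=0$ and $\gamma_1+\gamma_2$ is a root.
Then both are multiples of one indivisible vector $\delta$ with $q(\delta)=0$.
\end{lemm}

\begin{proof}
The Weyl group preserves the set of positive imaginary roots, so we may assume that $(\gamma_1,\epsilon_i)\le0$ for all simple roots $\epsilon_i$.
Then $(\gamma_1,\epsilon_i)=0$ for all $i$ in $J:=\supp\gamma_2$.
Hence no vertex of $J\setminus\supp\gamma_1$ is adjacent to $\supp\gamma_1$.
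Since $\gamma_1+\gamma_2$ has connected support, we obtain $J\subset\supp\gamma_1$.

The restriction $\gamma'$ of $\gamma_1$ to $J$ is strictly positive, and $(\gamma',\epsilon_i)\ge0$ for $i\in J$.
By \cite[Theorem 4.3]{K4}, the connected graph $J$ is either Dynkin, or Euclidean with all these numbers equal to zero.
It is not Dynkin, because it supports an imaginary root.
Thus $J$ has no neighbour in $\supp\gamma_1\setminus J$, and so $J=\supp\gamma_1$.
Both roots are now multiples of the minimal imaginary root of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha=\dimv X$.
By Proposition \ref{schur}, we may assume that $\alpha$ is not a Schur root.
Then
\[
R^\circ:=\{M\in R(\alpha)\mid\dim\End(M)=2\}
\]
is open and contains $X$.
By (G2), a general point of $R^\circ$ is a sum $V_1\oplus V_2$ of two bricks, with no homomorphisms and no extensions between them in either direction.
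Their dimension vectors satisfy
\[
\alpha=\gamma_1+\gamma_2,\qquad\langle\gamma_1,\gamma_2\rangle=\langle\gamma_2,\gamma_1\rangle=0.
\]

\emph{Step 1. We reduce to the case that $\gamma_1$ is real.}

Suppose that $\gamma_1$ and $\gamma_2$ are both imaginary.
By Lemma \ref{roots}, they are multiples of an indivisible $\delta$ with $q(\delta)=0$, and $\alpha=n\delta$ for some $n$.
Proposition \ref{schur} gives a brick $Y$ of dimension vector $\delta$ which is a tree module.
We have $\Ext^1(Y,Y)\neq0$, and $Y[n]$ is the required module.

So we may assume that $q(\gamma_1)=1$.
Then $\gamma_1\neq\gamma_2$, and there is a unique brick $E$ of dimension vector $\gamma_1$.
It is exceptional.

\emph{Step 2. The projection $\pi:I_{\gamma_2}(\alpha)\to R(\alpha)$ is birational.}

By (G3), the source and the target have the same dimension.
The pairs $(M,U)$ with $\Hom(U,M/U)=0=\Ext^1(M/U,U)$ form a nonempty open subset of the source.
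Its complement has smaller dimension, so this subset contains the whole fibre over a general $M=V_1\oplus V_2$.
For each point $(M,U)$ of this fibre, $U$ is a direct summand of $M$, and hence $U=V_2$.
By (G3), the fibre is a single reduced point.
This proves the claim.

\emph{Step 3. There is a brick $V\in\WW$ of dimension vector $\gamma_2$ with $\Hom(E,V)\ne0$.}

The algebras $\End(M)$ form a vector bundle of rank two on $R^\circ$.
Locally it has a basis $1,\varphi$ with $\varphi^2=s\varphi-p$, where $s$ and $p$ are regular functions.
The module $M$ is indecomposable exactly when $s^2-4p$ vanishes at $M$.
The indecomposable locus in $R^\circ$ is nonempty, so it has codimension one.

The proper birational map $\pi$ has smooth target, so it is an isomorphism outside a subset of codimension at least two in $R(\alpha)$.
We can therefore choose an indecomposable $M\in R^\circ$ over which $\pi$ is an isomorphism.
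By (G3), there is an exact sequence
\[
0\longrightarrow V\longrightarrow M\longrightarrow M'\longrightarrow0
\]
with $\dimv V=\gamma_2$ and $\Hom(V,M')=0$.

This sequence does not split and $\langle M',V\rangle=0$, so $\Hom(M',V)\neq0$.
The latter space embeds into the one-dimensional space $\rad\End(M)$.
Thus the two spaces coincide, and $\dim\Ext^1(M',V)=1$.
By Lemma \ref{cut}, $V$ and $M'$ are bricks.
Hence $M'\cong E$.
Since $\Hom(V,E)=0$ and $\langle V,E\rangle=0$, we have $V\in\WW$.

\emph{Step 4. Conclusion.}

Since $\langle E,\gamma_2\rangle=0$, the subset of $R(\gamma_2)$ on which $\Hom(E,-)\ne0$ is the zero set of a determinant.
It does not contain $V_2$, so it is a hypersurface.
Let $D$ be an irreducible component containing $V$.
Theorem \ref{hyper} gives an indecomposable tree module $V'$ of dimension vector $\gamma_2$ with $\Hom(V',E)=0$ and $\Hom(E,V')\neq0$.
Then $\Ext^1(E,V')\neq0$ as well.
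The module $E$ is a tree module by Proposition \ref{schur}.
Lemma \ref{glue} now gives an indecomposable tree module of dimension vector $\alpha$.
\end{proof}

\section{Semistable modules and hypersurfaces}
In this section we prove Proposition \ref{schur} and Theorem \ref{hyper}.
The starting point is the following proposition.
Its proof runs Belitskii's algorithm \cite{B,Se} one matrix entry at a time.
We choose a zero entry whenever semistability allows it, and (SR) then prevents parameters from appearing.

\begin{prop}\label{forest}
Let $c\le d$, and let $\vartheta$ be a rational linear form with $\vartheta(d)=0$.
If $R_c(d)$ contains a $\vartheta$-semistable module, then it contains a $\vartheta$-semistable forest module.
\end{prop}

\begin{proof}
Number the standard basis vectors by $1,\dots,|d|$, so that the first $|c|$ of them span a graded subspace of dimension vector $c$.
Let $W\subset R(d)$ consist of the representations preserving this subspace.
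Let $\Lambda$ be the algebra of upper triangular matrices in $\prod_i\End_K(K^{d_i})$, and put $B=\Lambda^\times$.
Then $W$ is a $\Lambda$-bimodule, and $\Omega:=W\cap R^{ss}(d)$ is a nonempty open $B$-stable subset of $W$.

In (SR) we have $G(d)(L)=G(d)(\OO)B(L)$.
Hence we obtain the following property.
\begin{itemize}
\item[$(*)$] For each $K((t))$-point $x$ of $\Omega$, there are $L$ and $\OO$ as in (SR), and $b\in B(L)$, such that $bx$ is an $\OO$-point of $\Omega$.
\end{itemize}

The space $W$ has a basis of matrix units $w_1,\dots,w_m$.
Order them so that the difference between the column number and the row number is non-decreasing.
Let $W_i$ be the span of $w_{i+1},\dots,w_m$.
It is a sub-bimodule, and $\rad\Lambda$ annihilates $W_i/W_{i+1}$ on both sides.

We construct elements $x_i$, each a sum of some of $w_1,\dots,w_i$.
Write $\Gamma_i$ for the coefficient quiver of $x_i$, and put
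\[
\Lambda_i:=\{\lambda\in\Lambda\mid\lambda x_i-x_i\lambda\in W_i\}.
\]
This is a subalgebra, and $B_i:=\Lambda_i^\times$ is the stabilizer of $x_i+W_i$.
We require the following.
\begin{itemize}
\item[(a)] $x_i+W_i$ meets $\Omega$.
\item[(b)] $\Omega_i:=\Omega\cap B(x_i+W_i)$ is closed in $\Omega$.
\item[(c)] $\Gamma_i$ is a forest, and the diagonal entries of each element of $\Lambda_i$ are constant on its connected components.
\end{itemize}
These conditions hold for $x_0=0$, and $x_m$ will be the required module.

Suppose that $x_i$ is given, and let $w=w_{i+1}$ lie in row $u$ and column $v$.
Define a linear form $\phi$ on $\Lambda_i$ by
\[
\lambda x_i-x_i\lambda\equiv\phi(\lambda)w\pmod{W_{i+1}}.
\]
By (c), the diagonal part of any $\lambda\in\Lambda_i$ commutes with $x_i$.
So this diagonal part lies in $\Lambda_i$ and is annihilated by $\phi$.
An element $g\in B_i$ acts on the affine line of classes $x_i+zw$ modulo $W_{i+1}$ by
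\[
z\longmapsto\frac{g_{uu}z+\phi(g)}{g_{vv}}.
\]

\emph{Case 1: $\phi\neq0$.}
The unipotent elements of $B_i$ act transitively on the line.
Put $x_{i+1}=x_i$.
Then $\Omega_{i+1}=\Omega_i$ and $\Lambda_{i+1}\subset\Lambda_i$, so (a)--(c) persist.

\emph{Case 2: $\phi=0$, and $u$ and $v$ lie in different components of $\Gamma_i$.}
There are two orbits on the line, given by $z=0$ and $z\neq0$.

If $x_i+W_{i+1}$ meets $\Omega$, put $x_{i+1}=x_i$.
This is a closed $B_i$-stable subset of $x_i+W_i$, and $B(x_i+W_i)\cong B\times^{B_i}(x_i+W_i)$.
Hence $\Omega_{i+1}$ is closed in $\Omega_i$.

Otherwise put $x_{i+1}=x_i+w$.
Then $\Omega_{i+1}=\Omega_i$, the new arrow joins two components of $\Gamma_i$, and $\Lambda_{i+1}$ is defined in $\Lambda_i$ by $\lambda_{uu}=\lambda_{vv}$.
In both situations (a)--(c) persist.

\emph{Case 3: $\phi=0$, and $u$ and $v$ lie in the same component.}
We show that this cannot happen.
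By (c), the group $B_i$ acts trivially on the line.
Take $y\in(x_i+W_i)\cap\Omega$.
Since $\Omega$ is open, $x:=y+t^{-1}w$ is a $K((t))$-point of $\Omega$.
Choose $b$ as in $(*)$.

By (b), $bx$ is an $\OO$-point of $\Omega_i$.
Its class in $W/W_i$ is therefore an $\OO$-point of the $B$-orbit of $x_i$.
The orbit map is smooth, since the stabilizer is the unit group of an algebra.
So there is $b'\in B(\OO)$ with $b'x_i\equiv bx$ modulo $W_i$.
Then $g:=b'^{-1}b$ lies in $B_i(L)$, and $gx$ has coordinates in $\OO$.
But $gx$ and $x$ have the same $w$-coordinate, which has a pole.
This is a contradiction.
\end{proof}

From now on, $E$, $\WW$, $\gamma$ and $\mu$ are as in Subsection \ref{stab}.

\begin{lemm}\label{stabletree}
Let $d=nd_0\le\gamma$ with $d_0$ indivisible.
Assume that $\WW$ contains a $\mu$-semistable module of dimension vector $d$.
\begin{itemize}
\item[(1)] There is a $\mu$-stable tree module of dimension vector $d_0$.
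\item[(2)] If $d$ is a Schur root, there is an indecomposable $\mu$-semistable tree module of dimension vector $d$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) In Lemma \ref{king}, we can use the same $\vartheta$ for $d$ and $d_0$.
Suppose that no module of dimension vector $d_0$ is $\vartheta$-semistable.
Then $R(d_0)$ is covered by the finitely many closed subsets $R_c(d_0)$ with $\vartheta(c)>0$, so it equals one of them.
Applying (G4) and taking direct sums, we obtain $R_{nc}(d)=R(d)$.
This contradicts the assumption.

Proposition \ref{forest} with $c=0$ now gives a $\mu$-semistable forest module $Y$ of dimension vector $d_0$.
It is $\mu$-stable by (S1), so it is a tree module.

(2) If $n=1$, take $Y$.
If $n\geq2$, then $n^2q(d_0)=q(d)\le1$ implies $q(d_0)\le0$.
Thus $\Ext^1(Y,Y)\ne0$, and we take $Y[n]$.
\end{proof}

Let $V$ be a brick of dimension vector $\gamma$, and let $U$ be a proper nonzero submodule of dimension vector $c$.
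Then $\Hom(V/U,U)=0$ and $\Ext^1(V/U,U)\neq0$.
Hence
\begin{equation}\label{brick}
\langle\gamma-c,c\rangle=-\dim\Ext^1(V/U,U)\le-1.
\end{equation}
We combine this with the identity
\begin{equation}\label{canonical}
\theta_\gamma(c)=\langle\gamma-c,c\rangle-\langle c,\gamma-c\rangle.
\end{equation}

\begin{proof}[Proof of Proposition \ref{schur}]
Take $E=0$.
We repeat Schofield's argument \cite[Theorem 6.1]{S}.
Choose a brick $V\in R(\gamma)$ lying in none of the proper subsets $R_c(\gamma)$.
If $c\neq0,\gamma$ is the dimension vector of a submodule, then $R_c(\gamma)=R(\gamma)$, and so $\langle c,\gamma-c\rangle\ge0$ by (G3).
By \eqref{brick}, \eqref{canonical} and (S2), the module $V$ is $\mu$-semistable.
Now apply Lemma \ref{stabletree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
The bricks belonging to $\WW$ form a nonempty open subset of $D$.
So we can choose such a brick $V\in D$ with the property that $V\in R_c(\gamma)$ implies $D\subset R_c(\gamma)$ for every $c$.

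Let $c\ne0,\gamma$ be the dimension vector of a submodule of $V$.
By (G3), we have $\langle c,\gamma-c\rangle\ge-1$, and equality forces $R_c(\gamma)=D$.
Together with \eqref{brick} and \eqref{canonical}, this gives $\theta_\gamma(c)\le0$, and
\begin{equation}\label{tight}
\theta_\gamma(c)=0\ \Longrightarrow\ \langle\gamma-c,c\rangle=-1\ \text{ and }\ R_c(\gamma)=D.
\end{equation}
We distinguish two cases.

\emph{Case 1: $V$ is not $\mu$-semistable.}

Let $0=V_0\subset V_1\subset\cdots\subset V_r=V$ be its Harder--Narasimhan filtration in $\WW$, where $r\geq2$.
Put $F_k=V_k/V_{k-1}$.
For $0<k<r$ we have $\mu(V_k)>\mu(\gamma)$, so $\theta_\gamma(\dimv V_k)=0$ by (S2).
By \eqref{brick} and \eqref{tight}, the space $\Ext^1(V/V_k,V_k)$ is one-dimensional.
Hence $V_k$ is a brick by Lemma \ref{cut}.

For $2\le k\le r$, the space $\Ext^1(F_k,V_{k-1})$ is a quotient of $\Ext^1(V/V_{k-1},V_{k-1})$.
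It is nonzero because $V_k$ is a brick.
Applying Lemma \ref{cut} to $V_k$, we see that $F_k$ is a brick and that
\[
\langle F_k,V_{k-1}\rangle=-1.
\]
Thus all of $F_1,\dots,F_r$ are $\mu$-semistable bricks.
By Lemma \ref{stabletree}(2), there are indecomposable $\mu$-semistable tree modules $Y_k\in\WW$ with $\dimv Y_k=\dimv F_k$.

We glue these in order, starting with $X_1=Y_1$.
Suppose that $X_{k-1}$ is an indecomposable tree module filtered by $Y_1,\dots,Y_{k-1}$.
Then $\Hom(X_{k-1},Y_k)=0$, since the slopes decrease.
Also $\Ext^1(Y_k,X_{k-1})\neq0$, since $\langle Y_k,X_{k-1}\rangle=-1$.
Lemma \ref{glue} gives the next module $X_k$.

The indecomposable tree module $V':=X_r$ lies in $\WW$ and has a submodule of dimension vector $\dimv V_1$.
By \eqref{tight}, it lies in $D$.
Hence $\Hom(E,V')\neq0$.

\emph{Case 2: $V$ is $\mu$-semistable.}

Write $\gamma=n\gamma_0$ with $\gamma_0$ indivisible.
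By (S1), the $\mu$-stable factors of $V$ have dimension vectors which are multiples of $\gamma_0$.
At least one of them receives a nonzero map from $E$.
Let $m\le n$ be minimal such that some $\mu$-stable module of dimension vector $m\gamma_0$ receives a nonzero map from $E$.
Let $J$ be the image of such a map, and put $c=\dimv J$.

Since $J$ is a quotient of $E$, we have $\Ext^1(E,J)=0$, and so $\langle E,c\rangle>0$.
Therefore every module in $R_c(m\gamma_0)$ receives a nonzero map from $E$.
By the minimality of $m$, every $\mu$-semistable module in $R_c(m\gamma_0)$ is $\mu$-stable.
Proposition \ref{forest} and Lemma \ref{king} now give a $\mu$-stable tree module $Z\in\WW$ with
\[
\dimv Z=m\gamma_0,\qquad\Hom(E,Z)\neq0.
\]

If $m=n$, we take $V'=Z$.
Otherwise $n\ge2$, and $q(\gamma_0)\le0$ because $\gamma$ is a Schur root.
If $m=1$, we take $V'=Z[n]$.

Finally, let $1<m<n$.
By Lemma \ref{stabletree}(1), there is a $\mu$-stable tree module $Y$ of dimension vector $\gamma_0$.
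Put $Y'=Y[n-m]$.
Since $Y$ and $Z$ are non-isomorphic $\mu$-stable modules of the same slope, there are no homomorphisms between $Y'$ and $Z$ in either direction.
Hence $\Ext^1(Y',Z)$ and $\Ext^1(Z,Y')$ both have dimension $-m(n-m)q(\gamma_0)$.
If this number were zero, then (G2) would contradict the fact that $\gamma$ is a Schur root.
So Lemma \ref{glue} gives an indecomposable tree module $V'\in\WW$ of dimension vector $\gamma$ containing $Z$.
It satisfies $\Hom(E,V')\neq0$.
\end{proof}

\begin{remk}\label{limit}
Codimension one enters twice.
In Step 3 of the proof of Theorem \ref{main}, it lets us avoid the locus over which $\pi$ is not an isomorphism.
In Theorem \ref{hyper}, it gives $\theta_\gamma(c)\le0$ and makes the extension spaces in Case 1 one-dimensional.
For a subset $D$ of codimension $s$, the same count gives only $\theta_\gamma(c)\le s-1$.
We have not been able to control the Harder--Narasimhan factors when $s\geq2$.
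\end{remk}

\section{Application}
We close with two reformulations of Theorem \ref{main}.
A root is a Schur root exactly when its indecomposable modules are dense in the representation space.
The first corollary passes from codimension zero to codimension one.

\begin{cor}\label{app1}
Assume that the indecomposable modules form a subset of codimension at most one in $R(\alpha)$.
Then $\alpha$ is the dimension vector of an indecomposable tree module.
\end{cor}

\begin{proof}
By (G1), the indecomposables with $\dim\End\ge3$ form a subset of codimension at least two.
Hence $e(\alpha)\le2$, and Theorem \ref{main} applies.
\end{proof}

The second corollary concerns Ringel's reflection functor \cite{R1}.
The usual argument for producing a tree module with this functor starts from a tree module $B$ satisfying the two vanishing conditions below.
Here $B$ may be any brick.

\begin{cor}\label{app2}
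Let $E$ be exceptional, and let $B$ be a brick such that
\[
\Hom(E,B)=0=\Hom(B,E),\qquad\dim\Ext^1(E,B)=1=\dim\Ext^1(B,E).
\]
Then $\dimv B+2\dimv E$ is the dimension vector of an indecomposable tree module.
\end{cor}

\begin{proof}
Let $X$ be obtained from $B$ by the universal extensions by $E$ from above and from below.
Then $\dimv X=\dimv B+2\dimv E$.
By \cite{R1}, the module $X$ is indecomposable, and
\[
\dim\End(X)=\dim\End(B)+\langle E,B\rangle\langle B,E\rangle=2.
\]
The assertion follows from Theorem \ref{main}.
\end{proof}

\end{document}
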